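\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=25mm,bottom=25mm,left=30mm,right=30mm]{geometry}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{plain}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\proj}{proj}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator*{\Res}{Res}
\DeclareMathOperator{\twosilt}{2\text{-}silt}
\newcommand{\Kb}{\mathsf{K}^{\mathrm b}}
\newcommand{\R}{\mathbb{R}}

\title[A lower bound for the number of $2$-silting complexes]{The lower bound $\binom{2n}{n}$ for the number of $2$-silting complexes}
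\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that an algebra with $n$ simple modules has at least $\binom{2n}{n}$ $2$-silting complexes whenever its vertices are connected by an independent family of factor algebras whose Cartan matrices have no zero entry. This applies to every algebra whose Cartan matrix has no zero entry, to every connected symmetric special multiserial algebra, and to every connected symmetric algebra whose Cartan graph has no induced diamond. The bound is attained by Brauer tree algebras. The proof combines a gluing inequality for $g$-fans with a volume estimate in a product of two simplices.
\end{abstract}

\maketitle

\section{Introduction}

Two-term silting complexes ($2$-silting complexes for short) over a finite dimensional algebra $A$ are in bijection with support $\tau$-tilting modules and with functorially finite torsion classes \cite{AIR}. When there are finitely many of them, every torsion class is functorially finite \cite{DIJ}. Over a symmetric algebra they are the $2$-tilting complexes \cite{AI}.

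Their number has been computed for several families, and the central binomial coefficient appears repeatedly. Adachi \cite{Adachi} obtained $\binom{2n}{n}$ for Brauer star algebras with $n$ simple modules. Asashiba--Mizuno--Nakashima \cite{AMN} and Aoki \cite{Aoki} extended this to all Brauer tree algebras, whose $g$-polytopes are root polytopes of type $A_n$ \cite{AHIKM}. Adachi--Aoki \cite{AA} computed the numbers for symmetric algebras with radical cube zero. These results suggest an extremal question: does every connected symmetric algebra with $n$ simple modules have at least $\binom{2n}{n}$ $2$-tilting complexes? The computations above rest on explicit descriptions of the algebras, which are not available in general.

In this paper, we prove this bound under a hypothesis on factor algebras. We need no presentation of $A$, and $A$ need not be self-injective. Let $A$ be a basic finite dimensional algebra over an algebraically closed field $\Bbbk$, let $(e_v)_{v\in V}$ be a complete set of primitive orthogonal idempotents, and let $n=\#V$. The \emph{support} of a factor algebra $B$ of $A$ is $\supp B:=\{v\in V\mid e_vB\neq0\}$.

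\begin{definition}\label{def:cover}
A non-zero factor algebra $B$ of $A$ is \emph{full} if $e_uBe_w\neq0$ for all $u,w\in\supp B$. A \emph{full cover} of $A$ is a finite family $\mathcal B$ of full factor algebras satisfying the following conditions.
\begin{itemize}
\item[(C1)] The graph on $V$ in which two vertices are adjacent if they lie in the support of a common member of $\mathcal B$ is connected.
\item[(C2)] For all $u\neq w$, the natural map $e_uAe_w\to\bigoplus_{B\in\mathcal B}e_uBe_w$ is surjective.
\end{itemize}
\end{definition}

Condition (C2) is automatic if the supports of any two members share at most one vertex.

We write $\twosilt A$ for the set of isomorphism classes of basic $2$-silting complexes. For $T\in\twosilt A$ and $v\in V$, let $j_v(T)\geq1$ be the number of indecomposable direct summands of $T$ whose $g$-vector has a non-zero $v$-th coordinate. These coordinates have a common sign $\epsilon_v(T)\in\{\pm1\}$ (see Section \ref{sec:factor}). For integers $a\geq0$ and $j\geq1$, we set
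\[
\varphi_a(j):=\binom{j+a-1}{a}.
\]

\begin{theorem}[Theorem \ref{thm:main}]\label{intro:main}
Assume that $A$ has a full cover.
\begin{enumerate}
\item If $\twosilt A$ is finite, then for all $v\in V$, $\epsilon\in\{\pm1\}$ and $a\geq0$ we have
\[
\sum_{\substack{T\in\twosilt A\\ \epsilon_v(T)=\epsilon}}\varphi_a(j_v(T))\ \geq\ \binom{2n+a-1}{n-1}.
\]
\item We have $\#\twosilt A\geq\binom{2n}{n}$.
\end{enumerate}
\end{theorem}

Removing one member from a full cover splits $V$ into connected pieces. The following result recovers $2$-silting complexes for $A$ from those for the pieces, and it is the inductive step in our proof.

\begin{theorem}[Theorem \ref{thm:gluing}]\label{intro:gluing}
Assume that $\twosilt A$ is finite. Let $I\subseteq\rad A$ be an ideal with $A/I=A_1\times\cdots\times A_c$, and let $B$ be a full factor algebra of $A$ such that $e_uIe_w\to e_uBe_w$ is surjective for all $u\neq w$. Suppose that $v_i\in\supp A_i\cap\supp B$ for $1\le i\le c$. Then
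\[
\#\twosilt A\ \geq\sum_{T_1,\dots,T_c}\binom{k+l}{l},
\]
where $T_i$ runs over $\twosilt A_i$, and $k$ (resp.\ $l$) is the sum of the numbers $j_{v_i}(T_i)$ with $\epsilon_{v_i}(T_i)=1$ (resp.\ $-1$).
\end{theorem}

For Brauer tree algebras, Aoki \cite{Aoki} refined the count by one coordinate of the $g$-vector and glued complexes over two subtrees by means of lattice paths. We use the same kind of refinement, and the numbers $\binom{2n-j-1}{n-1}$ found there serve as our comparison sequence. In our setting there is no bijection with lattice paths. Instead, we map a part of the $g$-fan onto a product of two simplices and compare volumes, which is a classical way to bound the size of a triangulation (see \cite{DRS}).

Finally, we give some classes to which Theorem \ref{intro:main} applies. We call $A$ \emph{combinatorially symmetric} if $e_uAe_w\neq0$ implies $e_wAe_u\neq0$. Symmetric algebras have this property. The \emph{Cartan graph} of such an algebra has vertex set $V$, and distinct vertices $u,w$ are adjacent if $e_uAe_w\neq0$. A \emph{diamond} is the complete graph on four vertices with one edge removed.

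\begin{corollary}[Theorem \ref{intro:main} and Proposition \ref{prop:examples}]\label{intro:cor}
In each of the following cases, $A$ has at least $\binom{2n}{n}$ basic $2$-silting complexes, and hence at least $\binom{2n}{n}$ torsion classes.
\begin{enumerate}
\item The Cartan matrix of $A$ has no zero entry.
\item $A$ is connected and combinatorially symmetric, and its Cartan graph has no induced diamond.
\item $A$ is a connected symmetric special multiserial algebra.
\item $A$ is connected, and its module category has a duality fixing every simple module.
\end{enumerate}
\end{corollary}

By \cite[Theorem 1.1]{Aoki}, equality holds in Theorem \ref{intro:main}(2) for Brauer tree algebras, and in Theorem \ref{intro:main}(1) when $v$ is an external edge of the tree. Brauer stars satisfy (1)--(3) of Corollary \ref{intro:cor}, and Brauer lines satisfy (4). Thus $\binom{2n}{n}$ is the exact minimum in each of the four classes. Case (4) only involves $A/\rad^2A$, so it is close to the setting of \cite{AA}. In the other cases longer paths are essential. For example, the radical square zero algebra of an oriented $3$-cycle has only $14<\binom63$ $2$-silting complexes.

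We do not settle the question for all connected symmetric algebras. By Corollary \ref{intro:cor}, a counterexample would have an induced diamond in its Cartan graph and would not be special multiserial.

The paper is arranged as follows. Section \ref{sec:prelim} recalls $g$-fans and constructs full covers. Section \ref{sec:orthant} bounds the size of certain subdivisions of an orthant. Section \ref{sec:glue} proves the gluing inequality, and Section \ref{sec:proof} deduces the main theorem.

\section{Preliminaries}\label{sec:prelim}

We keep the notation $A$, $V$, $n$ of the introduction. Modules are finitely generated right modules, and $P_v:=e_vA$.

\subsection{$2$-silting complexes and the $g$-fan}

Let $T=(T^{-1}\xrightarrow{d}T^0)$ be a two-term complex in the homotopy category $\Kb(\proj A)$. It is \emph{$2$-presilting} if $\Hom_{\Kb(\proj A)}(T,T[1])=0$. Equivalently, the map
\begin{equation}\label{eq:rigid}
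\End_A(T^0)\oplus\End_A(T^{-1})\longrightarrow\Hom_A(T^{-1},T^0),\qquad(\alpha,\beta)\mapsto\alpha d-d\beta
\end{equation}
is surjective. It is \emph{$2$-silting} if, in addition, it generates $\Kb(\proj A)$ as a thick subcategory.

The \emph{$g$-vector} $g(T)\in\mathbb Z^V$ has as its $v$-th coordinate $g_v(T)$ the multiplicity of $P_v$ in $T^0$ minus its multiplicity in $T^{-1}$. For a $2$-presilting complex $T$, let $C(T)\subseteq\R^V$ be the cone spanned by the $g$-vectors of its indecomposable direct summands.

\begin{proposition}[\cite{AI,AIR,DIJ}, see also \cite{AHIKM}]\label{prop:fan}
The following hold.
\begin{enumerate}
\item Two $2$-presilting complexes with the same $g$-vector are isomorphic.
\item Every basic $2$-presilting complex is a direct summand of some $T\in\twosilt A$. For $T\in\twosilt A$, the $g$-vectors of the indecomposable direct summands form a basis of $\mathbb Z^V$.
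\item The cones $C(T)$ of the $2$-presilting complexes form a simplicial fan $\Sigma(A)$, whose maximal cones correspond bijectively to the elements of $\twosilt A$.
\item If $\twosilt A$ is finite, then the cones of $\Sigma(A)$ cover $\R^V$.
\end{enumerate}
\end{proposition}

We call $\Sigma(A)$ the \emph{$g$-fan} of $A$, and we say that $A$ is \emph{$g$-finite} if $\twosilt A$ is finite. In this case, every element of $\mathbb Z^V$ is the $g$-vector of a $2$-presilting complex by (2) and (4).

\subsection{Factor algebras}\label{sec:factor}

For $U\subseteq V$, let $\pi_U\colon\R^V\to\R^U$ be the coordinate projection. We include a proof of the following well-known fact.

\begin{lemma}\label{lem:factor}
Let $B$ be a factor algebra of $A$ with support $U$.
\begin{enumerate}
\item If $T$ is $2$-presilting, then so is $T\otimes_AB$, and $\pi_U(C(T))\subseteq C(T\otimes_AB)$.
\item If $A$ is $g$-finite, then so is $B$, and $\pi_U^{-1}(\tau)$ is a union of cones of $\Sigma(A)$ for every $\tau\in\Sigma(B)$.
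\end{enumerate}
\end{lemma}

\begin{proof}
(1) The functor $-\otimes_AB$ is surjective on homomorphisms between projective modules, so it preserves the surjectivity of \eqref{eq:rigid}. It acts on $g$-vectors as $\pi_U$.

(2) By (1), the finitely many cones $C(T\otimes_AB)$ with $T\in\twosilt A$ cover $\R^U$. Hence they include all maximal cones of $\Sigma(B)$. For $\sigma\in\Sigma(A)$, choose $\tau'\in\Sigma(B)$ containing $\pi_U(\sigma)$. Since $\tau\cap\tau'$ is a face of $\tau'$, the set $\sigma\cap\pi_U^{-1}(\tau)$ is a face of $\sigma$.
\end{proof}

Apply (1) to the factor algebra $\Bbbk$ with support $\{v\}$. We find that the $v$-th coordinate does not change sign on any cone of $\Sigma(A)$. This justifies the definition of $\epsilon_v(T)$, and Proposition \ref{prop:fan}(2) gives $j_v(T)\geq1$.

Inequalities between vectors are understood coordinatewise.

\begin{lemma}\label{lem:full}
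If $B$ is full, then no cone of $\Sigma(B)$ contains non-zero vectors $x$ and $y$ with $x\geq0$ and $y\leq0$.
\end{lemma}

\begin{proof}
Suppose that $C(T)$ contains such vectors. The positive and negative orthants are the cones $C(B)$ and $C(B[1])$, so $C(T)$ shares a ray with each of them. By Proposition \ref{prop:fan}, $T$ has direct summands $e_uB$ and $e_wB[1]$ with $u,w\in\supp B$. Then $\Hom(T,T[1])$ contains $\Hom_B(e_wB,e_uB)\cong e_uBe_w\neq0$, a contradiction.
\end{proof}

\subsection{Examples of full covers}

For $U\subseteq V$, let $A_U:=A/\langle e_x\mid x\notin U\rangle$.

\begin{proposition}\label{prop:examples}
In each case of Corollary \ref{intro:cor}, the algebra $A$ has a full cover.
\end{proposition}

\begin{proof}
If $n=1$, the empty family is a full cover. Assume that $n\geq2$.

(1) Take $\mathcal B=\{A\}$.

(2) Let $\mathcal B$ consist of the algebras $A_U$, where $U$ runs over the maximal cliques of the Cartan graph. Condition (C1) holds since $A$ is connected. As there is no induced diamond, two distinct maximal cliques share at most one vertex, which gives (C2).

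Let $u,w$ be distinct vertices of a maximal clique $U$. If $e_uAe_xAe_w\neq0$ for some $x\notin U$, then $\{u,w,x\}$ lies in a second maximal clique containing $u$ and $w$, which is impossible. Hence $e_uA_Ue_w=e_uAe_w\neq0$, and $A_U$ is full.

(3) By \cite{GS16}, $A$ is a Brauer configuration algebra. We use the following description from \cite{GS17}. The arrows of the quiver of $A$ are partitioned into cycles $Z_1,\dots,Z_m$, and any product of two arrows from different cycles is zero. For $u\neq w$, we have
\[
e_uAe_w=\bigoplus_{i=1}^mW_i(u,w),
\]
where $W_i(u,w)$ is spanned by paths running along $Z_i$. This space is non-zero if $Z_i$ passes through $u$ and $w$.

Let $B_i$ be the factor algebra by the ideal generated by all arrows and vertices not on $Z_i$. This ideal meets $e_uAe_w$ in $\bigoplus_{i'\neq i}W_{i'}(u,w)$. Thus $e_uAe_w\to e_uB_ie_w$ is the projection onto $W_i(u,w)$. It follows that the $B_i$ are full and satisfy (C2). Condition (C1) holds since the quiver is connected.

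(4) The duality gives $\Ext^1_A(S,S')\cong\Ext^1_A(S',S)$ for simple modules $S,S'$. Hence, if an arrow joins distinct vertices $u$ and $w$, there are arrows in both directions, and $A_{\{u,w\}}$ is full. These algebras form a full cover.
\end{proof}

\section{Subdivisions of an orthant}\label{sec:orthant}

In this section, $K$ and $L$ are disjoint finite sets of cardinalities $k\geq1$ and $l\geq0$, and $d:=k+l$. For $x\in\R^{K\sqcup L}$ and $S\subseteq K\sqcup L$, we write $x_S:=\sum_{i\in S}x_i$. Let
\[
O:=\R_{\geq0}^{K\sqcup L}\quad\text{and}\quad\Pi:=\{x\in O\mid x_K\leq1,\ x_L\leq1\}.
\]
Thus $\Pi$ is the product of a $k$-simplex and an $l$-simplex.

\begin{definition}
A finite simplicial fan with support $O$ is \emph{separated} if none of its cones contains non-zero vectors $x$ and $y$ with $x_L=0$ and $y_K=0$.
\end{definition}

We need two elementary facts. Let $\Delta_d:=\{\lambda\in\R_{\geq0}^d\mid\lambda_1+\dots+\lambda_d\leq1\}$.

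\begin{lemma}\label{lem:elementary}
\begin{enumerate}
\item For $y_1,\dots,y_d\in\Pi$, we have $|\det(y_1,\dots,y_d)|\leq1$.
\item For $1\leq j\leq d$ and $a\geq0$, we have
\[
\int_{\Delta_d}\frac{(\lambda_1+\dots+\lambda_j)^a}{a!}\,d\lambda=\frac{\varphi_a(j)}{(d+a)!}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By multilinearity, we may assume that the $y_i$ are vertices of $\Pi$. Then each column is a $0/1$-vector with at most one $1$ in $K$ and at most one $1$ in $L$. Such a matrix is a submatrix of the incidence matrix of a bipartite multigraph, so it is totally unimodular.

(2) The integrand is the sum of the $\varphi_a(j)$ terms $\prod_{i\leq j}\lambda_i^{a_i}/a_i!$ with $a_1+\dots+a_j=a$. By Dirichlet's formula, each term has integral $1/(d+a)!$.
\end{proof}

\begin{proposition}\label{prop:orthant}
Let $\Gamma$ be a separated fan and $R$ a non-empty subset of $K$. For a maximal cone $\sigma$ of $\Gamma$, let $j(\sigma)$ be the number of its rays on which $x_R$ is non-zero. Then, for every $a\geq0$,
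\[
\sum_\sigma\varphi_a(j(\sigma))\ \geq\ \varphi_a(\#R)\binom{k+l+a}{l},
\]
where $\sigma$ runs over the maximal cones of $\Gamma$.
\end{proposition}

\begin{proof}
All maximal cones have dimension $d$, so $j(\sigma)\geq1$. Choose a generator $\rho$ of each ray of $\Gamma$. Let $f(\rho)\in\Pi$ be obtained from $\rho$ by dividing its $K$-part by $\rho_K$ and its $L$-part by $\rho_L$, where a part equal to zero is left unchanged. Extending linearly on each cone gives a continuous and positively homogeneous map $f\colon O\to O$.

For every $x\in O$, the vectors $x$ and $f(x)$ have the same set of non-zero coordinates. So $f$ induces a continuous self-map of the simplex $(O\setminus\{0\})/\R_{>0}$ sending every face into itself. Such a map is surjective, by a standard consequence of Brouwer's theorem. Hence $f$ is surjective.

For a maximal cone $\sigma$ with generators $\rho_1,\dots,\rho_d$, let $S_\sigma$ be the convex hull of $0,f(\rho_1),\dots,f(\rho_d)$. We claim that the sets $S_\sigma$ cover $\Pi$. Let $x\in\Pi$. By surjectivity, $x=\sum_i\lambda_if(\rho_i)$ with $\lambda_i\geq0$ for some $\sigma$. Since $\Gamma$ is separated, either $f(\rho_i)_K=1$ for all $i$, or $f(\rho_i)_L=1$ for all $i$. Therefore $\sum_i\lambda_i$ equals $x_K$ or $x_L$, and it is at most $1$. This proves the claim.

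Number the generators of $\sigma$ so that $f(\rho_i)_R\neq0$ exactly for $i\leq j(\sigma)$. Since $f(\rho_i)_R\leq1$, the point $x=\sum_i\lambda_if(\rho_i)$ satisfies $0\leq x_R\leq\lambda_1+\dots+\lambda_{j(\sigma)}$. By Lemma \ref{lem:elementary},
\[
\int_{S_\sigma}\frac{x_R^a}{a!}\,dx\leq\frac{\varphi_a(j(\sigma))}{(d+a)!}
\quad\text{and}\quad
\int_\Pi\frac{x_R^a}{a!}\,dx=\frac{\varphi_a(\#R)}{(k+a)!\;l!}.
\]
Summing the first inequality over $\sigma$ and using the claim, we obtain the assertion.
\end{proof}

\section{Gluing along a full factor algebra}\label{sec:glue}

Throughout this section, $A$ is $g$-finite. We fix an ideal $I\subseteq\rad A$ and a full factor algebra $B$ with support $U$ such that
\begin{equation}\label{eq:indep}
e_uIe_w\longrightarrow e_uBe_w\ \text{ is surjective for all }u\neq w.
\end{equation}
Let $A':=A/I$. We first show that $g$-finiteness restricts the signs of $g$-vectors for $A'$.

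\begin{lemma}\label{lem:pure}
If $X$ is an indecomposable $2$-presilting complex for $A'$, then $\pi_U(g(X))\geq0$ or $\pi_U(g(X))\leq0$.
\end{lemma}

\begin{proof}
Since $A$ is $g$-finite, there is a $2$-presilting complex $Y=(Y^{-1}\xrightarrow{d}Y^0)$ for $A$ with $g(Y)=g(X)$. We may assume that the image of $d$ lies in $\rad Y^0$. Then $Y^{-1}$ and $Y^0$ have no common indecomposable direct summand, because $Y\otimes_A(A/\rad A)$ is $2$-presilting with zero differential. Thus $d$ is a matrix with entries in spaces $e_uAe_w$ with $u\neq w$. By \eqref{eq:indep}, there is $h\colon Y^{-1}\to Y^0$ such that
\[
h\otimes_AA'=0\quad\text{and}\quad h\otimes_AB=d\otimes_AB.
\]
By the surjectivity of \eqref{eq:rigid}, we can write $h=\alpha d-d\beta$.

The pair $(\alpha,\beta)$ induces an endomorphism of the complex $Y\otimes_AA'$. This complex is homotopy equivalent to $X$ by Proposition \ref{prop:fan}(1) and Lemma \ref{lem:factor}(1). It has no non-zero contractible direct summand, so it is indecomposable as a complex, and its endomorphism algebra is local.

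Subtracting a common scalar from $\alpha$ and $\beta$ does not change $\alpha d-d\beta$. So we may assume that $\alpha\otimes_AA'$ and $\beta\otimes_AA'$ are nilpotent. As $I\subseteq\rad A$, the maps $\alpha$ and $\beta$ are then nilpotent. Hence $\phi\mapsto\alpha\phi-\phi\beta$ induces a nilpotent operator on
\[
H:=\Hom_B(Y^{-1}\otimes_AB,\ Y^0\otimes_AB).
\]
This operator fixes $d\otimes_AB$, and therefore $d\otimes_AB=0$. Since $Y\otimes_AB$ is $2$-presilting, we get $H=0$. As $B$ is full, one of $Y^{-1}\otimes_AB$ and $Y^0\otimes_AB$ is zero. This proves the assertion.
\end{proof}

Now suppose that $A'=A_1\times\dots\times A_c$, and let $v_i\in\supp A_i\cap U$ for $1\leq i\leq c$. For a tuple $\mathbf T=(T_1,\dots,T_c)$ with $T_i\in\twosilt A_i$, we put $j_i:=j_{v_i}(T_i)$, $\epsilon_i:=\epsilon_{v_i}(T_i)$ and
\begin{equation}\label{eq:kl}
k:=\sum_{i\colon\epsilon_i=\epsilon_1}j_i,\qquad l:=\sum_{i\colon\epsilon_i\neq\epsilon_1}j_i.
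\end{equation}
The product $C(\mathbf T):=C(T_1)\times\dots\times C(T_c)$ is a maximal cone of $\Sigma(A')$. Let
\[
\mathcal S(\mathbf T):=\{T\in\twosilt A\mid C(T)\subseteq C(\mathbf T)\}.
\]

\begin{theorem}\label{thm:gluing}
The sets $\mathcal S(\mathbf T)$ form a partition of $\twosilt A$. Every $T\in\mathcal S(\mathbf T)$ satisfies $\epsilon_{v_1}(T)=\epsilon_1$, and for all $a\geq0$ we have
\[
\sum_{T\in\mathcal S(\mathbf T)}\varphi_a(j_{v_1}(T))\ \geq\ \varphi_a(j_1)\binom{k+l+a}{l}.
\]
In particular, $\#\mathcal S(\mathbf T)\geq\binom{k+l}{l}$.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:factor}, the fan $\Sigma(A)$ refines $\Sigma(A')$. This gives the partition and the assertion on signs.

Call an indecomposable direct summand $X$ of $T_i$ \emph{marked} if $g_{v_i}(X)\neq0$. Let $K$ (resp.\ $L$) be the set of marked summands of those $T_i$ with $\epsilon_i=\epsilon_1$ (resp.\ $\epsilon_i\neq\epsilon_1$). Let $R\subseteq K$ be the set of marked summands of $T_1$. These sets have $k$, $l$ and $j_1$ elements respectively.

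Let $F$ be the face of $C(\mathbf T)$ spanned by the $g$-vectors of all marked summands. Using these vectors as a basis, we identify $F$ with $O=\R_{\geq0}^{K\sqcup L}$. Since $F$ is a cone of $\Sigma(A')$, the cones of $\Sigma(A)$ contained in $F$ form a simplicial fan $\Gamma$ with support $O$.

We show that $\Gamma$ is separated. Since $v_i\in U$, Lemma \ref{lem:pure} implies that $\epsilon_1\pi_U(g(X))$ is non-zero and non-negative for $X\in K$, and non-zero and non-positive for $X\in L$. The same therefore holds for every non-zero vector of $O$ supported on $K$, or on $L$, respectively. By Lemma \ref{lem:factor}(1), $\pi_U$ maps each cone of $\Gamma$ into a cone of $\Sigma(B)$. So Lemma \ref{lem:full} shows that no cone of $\Gamma$ contains vectors of both kinds.

Each maximal cone $\sigma$ of $\Gamma$ is a face of $C(T_\sigma)$ for some $T_\sigma\in\mathcal S(\mathbf T)$. The intersection $C(T_\sigma)\cap F$ is a cone of $\Gamma$ containing $\sigma$, so it equals $\sigma$. Thus $\sigma\mapsto T_\sigma$ is injective.

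A vector $x\in F$ has non-zero $v_1$-th coordinate if and only if $x_R\neq0$, because $v_1\notin\supp A_i$ for $i\neq1$. Therefore $j_{v_1}(T_\sigma)\geq j(\sigma)$. As $\varphi_a$ is non-decreasing, Proposition \ref{prop:orthant} gives the inequality.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

For a $g$-finite algebra $A$, we write
\[
M_a^\epsilon(A,v):=\sum_{\substack{T\in\twosilt A\\ \epsilon_v(T)=\epsilon}}\varphi_a(j_v(T)).
\]

\begin{theorem}\label{thm:main}
Let $A$ be an algebra with $n$ simple modules which has a full cover.
\begin{enumerate}
\item If $A$ is $g$-finite, then $M_a^\epsilon(A,v)\geq\binom{2n+a-1}{n-1}$ for all $v\in V$, $\epsilon\in\{\pm1\}$ and $a\geq0$.
\item We have $\#\twosilt A\geq\binom{2n}{n}$.
\end{enumerate}
\end{theorem}

\subsection{Proof of Theorem \ref{thm:main}}

For (2), we may assume that $A$ is $g$-finite. Then (1) with $a=0$ gives $\#\twosilt A\geq2\binom{2n-1}{n-1}=\binom{2n}{n}$.

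We prove (1) by induction on the number of members of a full cover $\mathcal B$. If $n=1$, then $\twosilt A=\{A,A[1]\}$ and both sides equal $1$. This includes the case $\mathcal B=\emptyset$.

Assume that $n\geq2$. By (C1), there is $B\in\mathcal B$ whose support $U$ contains $v$. Let $\mathcal B':=\mathcal B\setminus\{B\}$. Let $V_1,\dots,V_c$ be the connected components of the graph on $V$ defined by $\mathcal B'$ as in (C1), with $v\in V_1$, and put $n_i:=\#V_i$. Every $V_i$ meets $U$, by (C1) for $\mathcal B$. We choose $v_i\in V_i\cap U$ with $v_1=v$, and set
\[
I:=\rad A\ \cap\bigcap_{B'\in\mathcal B'}\operatorname{Ker}(A\to B').
\]
Since $e_uAe_w\subseteq\rad A$ for $u\neq w$, condition (C2) implies \eqref{eq:indep}.

If $u$ and $w$ lie in different components, then $e_uAe_w\subseteq I$. Hence $A/I=A_1\times\dots\times A_c$ with $\supp A_i=V_i$. The members of $\mathcal B'$ supported in $V_i$ are factor algebras of $A_i$, and they form a full cover of $A_i$. Moreover, $A_i$ is $g$-finite by Lemma \ref{lem:factor}(2). The induction hypothesis therefore gives
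\begin{equation}\label{eq:IH}
M_b^{\delta}(A_i,v_i)\geq\binom{2n_i+b-1}{n_i-1}\qquad(1\leq i\leq c,\ \delta\in\{\pm1\},\ b\geq0).
\end{equation}

For $1\leq j\leq m$, let $F_m(j):=\binom{2m-j-1}{m-1}$. We finish the proof with two lemmas. The first combines \eqref{eq:IH} with the gluing inequality.

\begin{lemma}\label{lem:one}
In the above setting, let $m:=n-n_1$. Then
\[
M_a^\epsilon(A,v)\ \geq\ \sum_{j=1}^{n_1}F_{n_1}(j)\,\varphi_a(j)\binom{2m+j+a}{m}.
\]
\end{lemma}

The second is an inequality between binomial coefficients.

\begin{lemma}\label{lem:two}
For all integers $s,m,a\geq0$, we have
\[
\sum_{i=0}^s\binom{2s-i}{s}\binom{i+a}{a}\binom{2m+i+a+1}{m}\ \geq\ \binom{2(s+m)+a+1}{s+m}.
\]
\end{lemma}

Put $s=n_1-1$ and $i=j-1$. Then the right-hand side of Lemma \ref{lem:one} is the left-hand side of Lemma \ref{lem:two}, and $s+m=n-1$. This gives $M_a^\epsilon(A,v)\geq\binom{2n+a-1}{n-1}$ and completes the induction. \qed

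\subsection{Proof of Lemma \ref{lem:one}}

For positive integers $j_1,\dots,j_c$ and signs $\epsilon_1=\epsilon,\epsilon_2,\dots,\epsilon_c$, define $k$ and $l$ by \eqref{eq:kl}, and put
\[
W:=\varphi_a(j_1)\binom{k+l+a}{l}.
\]
Let $N_i^\delta(j)$ be the number of $T_i\in\twosilt A_i$ with $\epsilon_{v_i}(T_i)=\delta$ and $j_{v_i}(T_i)=j$. By Theorem \ref{thm:gluing},
\begin{equation}\label{eq:step1}
M_a^\epsilon(A,v)\geq\sum_{\epsilon_2,\dots,\epsilon_c}\ \sum_{j_1,\dots,j_c}W\prod_{i=1}^cN_i^{\epsilon_i}(j_i).
\end{equation}

First, we replace $N_i^{\epsilon_i}$ by $F_{n_i}$. Comparing the coefficients of $z^{n_i-1}$ in $(1-z)^{-n_i}(1-z)^{-b-1}=(1-z)^{-n_i-b-1}$ gives
\[
\sum_{j=1}^{n_i}F_{n_i}(j)\varphi_b(j)=\binom{2n_i+b-1}{n_i-1}.
\]
Let $\mathcal C$ be the set of non-negative linear combinations of the functions $\varphi_0,\varphi_1,\dots$. By \eqref{eq:IH}, every $\psi\in\mathcal C$ satisfies
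\begin{equation}\label{eq:compare}
\sum_jN_i^\delta(j)\psi(j)\geq\sum_jF_{n_i}(j)\psi(j).
\end{equation}

We claim that $W$ belongs to $\mathcal C$ as a function of $j_i$, when all other data are fixed. For $b,r\geq0$, Vandermonde's identity reads
\begin{equation}\label{eq:vandermonde}
\binom{j+b+r}{r}=\sum_{t=0}^r\binom{b+r-t}{b}\varphi_t(j).
\end{equation}
There are three cases.
\begin{enumerate}
\item[(i)] If $i\neq1$ and $\epsilon_i=\epsilon$, apply \eqref{eq:vandermonde} with $j=j_i$, $r=l$ and $b=k-j_i+a$.
\item[(ii)] If $\epsilon_i\neq\epsilon$, apply it with $j=j_i$, $r=k+a$ and $b=l-j_i$.
\item[(iii)] If $i=1$, apply it with $j=j_1+a$, $r=l$ and $b=k-j_1$, and use
\[
\varphi_a(j_1)\varphi_t(j_1+a)=\binom{a+t}{a}\varphi_{a+t}(j_1).
\]
\end{enumerate}
This proves the claim. Applying \eqref{eq:compare} to \eqref{eq:step1} for $i=1,\dots,c$ in turn, we obtain
\begin{equation}\label{eq:step2}
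M_a^\epsilon(A,v)\geq\sum_{\epsilon_2,\dots,\epsilon_c}\ \sum_{j_1,\dots,j_c}W\prod_{i=1}^cF_{n_i}(j_i).
\end{equation}

Second, we evaluate the right-hand side. Let $p$ be a variable and $q:=1-p$. We have
\[
\binom{k+l+a}{l}=\Res_{p=0}\frac{1}{p^{k+a+1}q^{l+1}}
\quad\text{and}\quad
\sum_{j=1}^{n_i}F_{n_i}(j)\Bigl(\frac1{p^j}+\frac1{q^j}\Bigr)=\frac1{(pq)^{n_i}}.
\]
The second identity is the partial fraction decomposition of $(pq)^{-n_i}$, since $F_{n_i}(j)$ is the coefficient of $p^{n_i-j}$ in $q^{-n_i}$. Thus summation over $\epsilon_i$ and $j_i$ produces the factor $(pq)^{-n_i}$ under the residue, for each $i\geq2$. As $n_2+\dots+n_c=m$, the right-hand side of \eqref{eq:step2} equals
\[
\sum_{j=1}^{n_1}F_{n_1}(j)\varphi_a(j)\Res_{p=0}\frac1{p^{m+j+a+1}q^{m+1}}
=\sum_{j=1}^{n_1}F_{n_1}(j)\varphi_a(j)\binom{2m+j+a}{m}.
\]
This proves Lemma \ref{lem:one}. \qed

\subsection{Proof of Lemma \ref{lem:two}}

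Fix $a$. Let $G(x,y)$ and $H(x,y)$ be the power series whose coefficients of $x^sy^m$ are the left-hand side and the right-hand side of the inequality, respectively. Put
\[
\xi:=\frac{1-\sqrt{1-4x}}2\quad\text{and}\quad\eta:=\frac{1-\sqrt{1-4y}}2.
\]
These series have non-negative coefficients and no constant term. They satisfy $x=\xi(1-\xi)$ and $y=\eta(1-\eta)$. We use the classical identity \cite[Section 5.4]{GKP}
\begin{equation}\label{eq:catalan}
\sum_{t\geq0}\binom{2t+b}{t}x^t=\frac1{(1-2\xi)(1-\xi)^b}\qquad(b\geq0).
\end{equation}
Taking $b=i$ and multiplying by $x^i$ gives $\sum_{s\geq i}\binom{2s-i}{s}x^s=\xi^i/(1-2\xi)$.

Write $(1-z)^{-a}=\sum_{t\geq0}\gamma_tz^t$, so that $\gamma_t\geq0$, and let $D:=(1-2\xi)(1-2\eta)(1-\xi-\eta)$. Then
\[
G=\sum_{i\geq0}\binom{i+a}{a}\frac{\xi^i}{(1-2\xi)(1-2\eta)(1-\eta)^{i+a+1}}
=\frac{(1-\xi-\eta)^{-a}}{D}
=\frac1D\sum_{t\geq0}\gamma_t(\xi+\eta)^t.
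\]

Next, let $E(x):=\sum_{t\geq0}\binom{2t+a+1}{t}x^{t+1}$, so that $H=(E(x)-E(y))/(x-y)$. By \eqref{eq:catalan},
\[
E(x)=\frac{\xi(1-\xi)^{-a}}{1-2\xi}=\sum_{t\geq0}\gamma_t\frac{\xi^{t+1}}{1-2\xi}.
\]
Let $h_t:=\sum_{i=0}^t\xi^i\eta^{t-i}$ and $h_{-1}:=0$. Since $x-y=(\xi-\eta)(1-\xi-\eta)$, we get
\[
H=\frac1D\sum_{t\geq0}\gamma_t\,\frac{\xi^{t+1}(1-2\eta)-\eta^{t+1}(1-2\xi)}{\xi-\eta}
=\frac1D\sum_{t\geq0}\gamma_t\,(h_t-2\xi\eta\,h_{t-1}).
\]
Consequently,
\[
G-H=\frac1D\sum_{t\geq0}\gamma_t\bigl((\xi+\eta)^t-h_t+2\xi\eta\,h_{t-1}\bigr).
\]
The series $1/D$ and the polynomials $(\xi+\eta)^t-h_t$ and $h_{t-1}$ have non-negative coefficients in $\xi,\eta$. Hence $G-H$ has non-negative coefficients in $x,y$. This proves Lemma \ref{lem:two}. \qed

\end{document}
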